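\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\speed}{\sigma}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}

\begin{document}

\title{Short proofs for power-aware flow and makespan}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A theorem of Bunde says that arithmetic and root extraction do not
suffice to minimize total flow under an energy budget, even for
equal-work jobs on one processor.
The original argument derives a polynomial of degree 12 from a structure
theorem for optimal schedules and has a computer analyze its Galois
group.
We give a proof that can be checked by hand.
The AM--GM inequality identifies the optimal schedule, one substitution
leads to a polynomial of degree 6, and one factorization modulo 5 shows
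that its Galois group is not solvable.
The proof covers the optimal flow value as well as the schedule, and it
corrects the energy budget used in the original argument.

We also include short proofs of the two structural results from the same
paper, on uniprocessor makespan and on assigning equal-work jobs to
processors.
\end{abstract}

\section{Introduction}

A processor with {\em speed scaling} can save energy by running slowly,
at the price of finishing its jobs later.
A scheduler for such a processor must trade one cost against the other.
This paper concerns the question of when the best tradeoff can be
computed exactly.

The input consists of jobs $J_1,\ldots,J_n$, where $J_i$ has
{\em release time} $r_i$ and needs $w_i>0$ units of {\em work}.
We index the jobs so that $r_1\le\cdots\le r_n$.
At each moment, a schedule chooses a released job and a non-negative
speed.
Work is the integral of the speed $\speed$, and energy is the integral
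of the power $P(\speed)$.
The power function $P$ is non-negative, continuous, and strictly convex,
with $P(0)=0$.
By Jensen's inequality, doing work $w$ in time $p$ takes at least
$pP(w/p)$ energy, with equality only at constant speed.

If $J_i$ completes at time $C_i$, then the {\em total flow} is
$\sum_i (C_i-r_i)$ and the {\em makespan} is $\max_i C_i$.
A schedule is {\em non-dominated} if neither its metric nor its energy
can be improved without worsening the other.

We call a number {\em radical} if it can be obtained from rational
numbers by finitely many uses of $+$, $-$, $\times$, $/$, and
$k^\text{th}$ roots.
Complex intermediate values are allowed.
An algorithm that applies these operations to rational input can output
only radical numbers, however it branches or loops.

\paragraph*{Results}
We give new or shortened proofs of three results of
Bunde~\cite{bunde06}.
The first is our main contribution.
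\begin{itemize}

\item
No algorithm using arithmetic and roots minimizes total flow exactly
when $P(\speed)=\speed^3$, even for three unit-work jobs on one
processor.
Our proof needs no computer and no earlier scheduling result.
Its only tools are convexity and textbook Galois theory.

\item
All non-dominated schedules for uniprocessor makespan can be found in
linear time from sorted input.
They arise from one convex hull by imposing a speed limit.

\item
Equal-work jobs can be dealt to the processors in cyclic order under any
symmetric metric.
The metric does not have to be non-decreasing.

\end{itemize}

After reviewing earlier work in Section~\ref{related-section}, we prove
these results in Sections~\ref{flow-section}, \ref{makespan-section},
and~\ref{multi-section}, which are independent of one another.
Section~\ref{future-section} lists two questions.

\section{Related work} \label{related-section}

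The closest work is Bunde's~\cite{bunde06}, which contains the only
earlier proof of the impossibility theorem that we know.
We keep its three jobs and its plan of using Galois theory, a plan that
it credits to Bajaj~\cite{bajaj88}.
That proof takes relations among the optimal speeds from Pruhs,
Uthaisombut, and Woeginger~\cite{pruhs08}.
It then asserts a range of budgets for which the second job ends exactly
when the third arrives, eliminates variables to reach degree 12, and
calls the GAP system.
In the arXiv version, the asserted range is too wide, and the chosen
budget of 9 actually has a radical solution.
We explain this at the end of Section~\ref{flow-section}.

The speeds in our Lemma~\ref{optimal-lemma} obey the relations of Pruhs
et al., but we verify their optimality directly by the standard method
of Lagrange multipliers.
What is new is the reduction to degree 6, the budget that makes the
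algebra small, and the argument for the flow value.
For hardness of other flow problems with speed scaling, see Antoniadis
et al.~\cite{antoniadis25}.

For makespan, Uysal-Biyikoglu, Prabhakar, and El Gamal~\cite{uysal02}
minimize energy for a given finishing time, and Bunde finds the whole
tradeoff by merging blocks of jobs.
Viewing the optimal work curve as a taut string is well known; see Zafer
and Modiano~\cite{zafer09}.
Section~\ref{makespan-section} is a compact version of that argument,
and we claim no new idea there.

On several processors, Bunde proves that cyclic order is optimal using
an exchange of completion times followed by an induction with three
cases.
Section~\ref{multi-section} keeps the exchange and replaces the
induction by a count of overlapping intervals, a device familiar from
scheduling equal-length jobs~\cite{simons83}.
Albers, M\"uller, and Schmelzer~\cite{albers14} and Vaze and
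Nair~\cite{vaze19} have related results for equal-work jobs under other
objectives.
We do not revisit Bunde's NP-hardness reduction or his adaptation of the
uniprocessor algorithms to a fixed assignment.

\section{Total flow has no exact algorithm} \label{flow-section}

In this section $P(\speed)=\speed^3$, and there is one processor with
three unit-work jobs released at times $0$, $0$, and $1$.
The argument applies whether or not preemption is allowed.

\begin{theorem} \label{flow-theorem}
For energy budget $21/2$, the speeds of the optimal schedule are not all
radical, and the minimum total flow is not radical.
Hence no algorithm using $+$, $-$, $\times$, $/$, and roots can minimize
total flow exactly for a given budget, even for equal-work jobs on a
uniprocessor.
\end{theorem}

We first find the optimal schedule and then study the numbers that
describe it.

\subsection{The optimal schedule}

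\begin{lemma} \label{optimal-lemma}
Suppose that $0\le\theta\le1$ and that positive speeds
$\speed_1,\speed_2,\speed_3$ satisfy
\begin{equation} \label{speeds-eqn}
\speed_1^3=(2+\theta)\speed_3^3,\qquad
\speed_2^3=(1+\theta)\speed_3^3,\qquad
\frac1{\speed_1}+\frac1{\speed_2}=1.
\end{equation}
For the budget $E=\speed_1^2+\speed_2^2+\speed_3^2$, it is optimal to
run the jobs in order at these speeds without idling.
Every optimal schedule uses these speeds.
\end{lemma}

\begin{proof}
Take any schedule with energy at most $E$ and total flow $F$.
Let $T_k$ be the first time at which it has done $k$ units of work.
Its $k^\text{th}$ completion is no earlier than $T_k$, and it cannot
begin its third unit of work before time 1.
Thus, the three units of work are done in disjoint intervals of lengths
$p_1=T_1$, $p_2=T_2-T_1$, and $p_3=T_3-\max(T_2,1)$, and so
$E\ge\sum_i p_i^{-2}$.
Since $\max(T_2,1)\ge\theta T_2+1-\theta$,
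\[
F+\theta\ \ge\ T_1+T_2+T_3-1+\theta\ \ge\ (2+\theta)p_1+(1+\theta)p_2+p_3 .
\]
Multiplying by $2\speed_3^3$, adding the energy bound, and applying
AM--GM gives
\[
2\speed_3^3(F+\theta)+E\ \ge\
\sum_i\left(\speed_i^3p_i+\speed_i^3p_i+p_i^{-2}\right)\ \ge\
3\sum_i\speed_i^2 .
\]
This is a lower bound on $F$, and the proposed schedule has equality at
every step.
Conversely, equality forces $p_i=1/\speed_i$ and a constant speed in
each interval.
\end{proof}

Each $\theta$ determines one solution of~(\ref{speeds-eqn}), whose
energy is
\[
E(\theta)=\left((2+\theta)^{-1/3}+(1+\theta)^{-1/3}\right)^2
\left((2+\theta)^{2/3}+(1+\theta)^{2/3}+1\right).
\]
We have $E(0)>1.75^2\cdot3.5>21/2$ and $E(1)<1.49^2\cdot4.7<21/2$.
By continuity, Lemma~\ref{optimal-lemma} applies to the budget $21/2$.
The optimal speeds for this budget therefore satisfy
\begin{equation} \label{system-eqn}
\speed_1+\speed_2=\speed_1\speed_2,\qquad
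\speed_1^3-\speed_2^3=\speed_3^3,\qquad
\speed_1^2+\speed_2^2+\speed_3^2=21/2 .
\end{equation}

\subsection{A polynomial of degree six}

The system~(\ref{system-eqn}) is unchanged if we swap $\speed_1$ with
$\speed_2$ and negate $\speed_3$.
We halve its degree by working with a quantity that has the same
symmetry.

\begin{lemma} \label{sextic-lemma}
The number $y=(\speed_1-\speed_2)/\speed_3$ is a root of
$f(x)=23x^6+6x^4-46x^3-24x+5$.
\end{lemma}

\begin{proof}
Let $u=\speed_1+\speed_2=\speed_1\speed_2$.
Then $\speed_3^3=\speed_1^3-\speed_2^3=(\speed_1-\speed_2)(u^2-u)$, so
$\speed_3^2=yu(u-1)$.
It follows that
$u(u-4)=(\speed_1-\speed_2)^2=y^2\speed_3^2=y^3u(u-1)$.
Canceling $u$, we obtain
\begin{equation} \label{param-eqn}
u-1=\frac{3}{1-y^3},\qquad
\speed_3^2=\frac{3y(4-y^3)}{(1-y^3)^2}.
\end{equation}
Since $\speed_1^2+\speed_2^2=(u-1)^2-1$, the energy equation becomes
$\frac{23}{2}(1-y^3)^2=9+3y(4-y^3)$, which is $f(y)=0$.
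\end{proof}

We use two classical theorems; see Milne~\cite{milne22}.
By Galois' theorem, an irreducible polynomial over $\Q$ with a radical
root has a solvable Galois group.
Dedekind's theorem concerns an integer polynomial and a prime not
dividing its leading coefficient.
If the polynomial factors modulo that prime into distinct irreducibles,
then their degrees are the cycle lengths of some element of its Galois
group.

\begin{lemma} \label{galois-lemma}
The polynomial $f$ is irreducible over $\Q$, and every radical number in
$\Q(y)$ is rational.
\end{lemma}

\begin{proof}
Modulo 5, we have $f=3xg$ with $g=x^5+2x^3-2x^2+2$.
We claim that $g$ is irreducible over $\F_5$.
Its values at $0,\ldots,4$ are $2,3,2,1,2$, so it has no linear factor.
Suppose it has an irreducible factor $x^2-tx+d$ with root $\alpha$.
The other root is $\alpha^5=t-\alpha$, and $\alpha^2=t\alpha-d$, so
\[
0=g(\alpha)=(2t^2-2t-1-2d)\,\alpha+\bigl(t+2+2d(1-t)\bigr).
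\]
Both coefficients must vanish, and eliminating $d$ gives
$-2t^3+4t^2+1=0$.
This cubic takes the values $1,3,1,3,2$ on $\F_5$, which proves the
claim.

By Gauss's lemma, $f$ is therefore irreducible unless it has a rational
root.
Since $f$ has no $x^5$ term, the denominator $b$ of such a root would
satisfy $b^2\mid23$.
The root would then be an integer dividing 5, but none of $\pm1,\pm5$ is
a root.

The Galois group $G$ of $f$ is thus transitive on the six roots, and it
contains a 5-cycle by Dedekind's theorem.
Hence $G$ is doubly transitive.
In such a group, point stabilizers are maximal subgroups and non-trivial
normal subgroups are transitive.
If $G$ were solvable, it would have a non-trivial normal subgroup of
prime-power order, and such a subgroup cannot be transitive on six
points.
So $G$ is not solvable and $y$ is not radical.
Finally, since the stabilizer of $y$ is maximal, every irrational
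$z\in\Q(y)$ has $\Q(z)=\Q(y)$.
If $z$ were radical, then $y$ would be too.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{flow-theorem}]
By Lemma~\ref{galois-lemma}, $y$ is not radical, so the optimal speeds
are not all radical.

The optimal flow is $F=1/\speed_1+1+1/\speed_3$.
Because $1/\speed_1=1/2-y\speed_3/(2u)$ and $\speed_3^2=yu(u-1)$, we
have $F-3/2=(2-y^2(u-1))/(2\speed_3)$.
Squaring and using~(\ref{param-eqn}) gives
\[
q:=\left(F-\frac32\right)^2=\frac{(2y^3+3y^2-2)^2}{12y(4-y^3)}\in\Q(y).
\]
If $F$ is radical, then $q$ is rational by Lemma~\ref{galois-lemma}.
In that case $y$ is a root of the rational polynomial
\[
(2x^3+3x^2-2)^2-12qx(4-x^3)=4x^6+12x^5+\cdots,
\]
which must be a constant multiple of $f$.
This is impossible since $f$ has no $x^5$ term.
\end{proof}

The change of budget from 9 to $21/2$ is more than a convenience.
When $\theta=1$, the proof of Lemma~\ref{optimal-lemma} needs only
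$1/\speed_1+1/\speed_2\ge1$, because the bound $\max(T_2,1)\ge T_2$ is
then tight.
For every budget $E\le E(1)\approx10.32$, the optimal speeds are
therefore
\[
(\speed_1,\speed_2,\speed_3)=(3^{1/3},2^{1/3},1)\,
\sqrt{E/(3^{2/3}+2^{2/3}+1)} .
\]
For $E=9$ these are radical, and $J_2$ finishes at about time $1.07$.
The range of budgets for which $J_2$ finishes at time 1 thus begins near
10.32, and not near 8.43 as stated in the arXiv version
of~\cite{bunde06}.

\section{Makespan on one processor} \label{makespan-section}

We now return to a general power function.
Let $W_i=w_1+\cdots+w_{i-1}$, and let $H$ be the lower convex hull of
the points $(r_i,W_i)$ for $1\le i\le n$.
Say that its vertices are at times $r_1=t_0<\cdots<t_k=r_n$ and that its
slopes are $0<s_1<\cdots<s_k$.
Note that $H(t_j)$ is the amount of work released strictly before $t_j$.

For a {\em speed limit} $s>0$, schedule $A_s$ runs the jobs in index
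order.
It uses speed $\min(s_j,s)$ during $[t_{j-1},t_j]$ and speed $s$ from
time $t_k$ until it finishes.

\begin{theorem}
Each $A_s$ is non-dominated for makespan, and every non-dominated
schedule has the same speed function as some $A_s$.
Given sorted jobs, the whole family can be described in $O(n)$ time.
\end{theorem}

\begin{proof}
Let $h(t)$ be the work done by $A_s$ up to time $t$, and let $T$ be its
makespan.
Since $h(r_i)\le H(r_i)\le W_i$, no job starts before its release.
The speed of $A_s$ never decreases on $(r_1,T)$.
It changes only at vertices $t_j$ where $h(t_j)=H(t_j)$, that is, where
all previously released work is done.

Let $x(t)$ be the work done by another schedule with makespan at most
$T$, and put $D=x-h$.
Let $r_1=\tau_0<\cdots<\tau_l=T$ divide $A_s$ into its maximal intervals
of constant speed.
Then $D(\tau_0)=D(\tau_l)=0$ and every $D(\tau_j)\le0$.
Let $\lambda_j$ be the right derivative of $P$ at the speed of the
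$j^\text{th}$ interval, so $\lambda_1\le\cdots\le\lambda_l$.
By convexity,
\[
\int_{r_1}^T\bigl(P(x')-P(h')\bigr)\,dt\ \ge\
\sum_{j=1}^{l}\lambda_j\bigl(D(\tau_j)-D(\tau_{j-1})\bigr)
=\sum_{j=1}^{l-1}(\lambda_j-\lambda_{j+1})D(\tau_j)\ \ge\ 0,
\]
and the first inequality is strict unless $x=h$.
Thus, every other speed function that finishes by time $T$ uses more
energy, and $A_s$ is non-dominated.

Put $s_0=0$ and $s_{k+1}=\infty$.
For $s_j\le s\le s_{j+1}$, the makespan and energy of $A_s$ are
\[
t_j+\frac{R_j}{s}\qquad\text{and}\qquad
\sum_{i=1}^{j}(t_i-t_{i-1})P(s_i)+\frac{R_jP(s)}{s},
\]
where $R_j=W_{n+1}-H(t_j)$.
The makespan decreases continuously from $\infty$ to $r_n$ as $s$ grows.
Every schedule has makespan greater than $r_n$, so it either has the
speed function of some $A_s$ or is dominated by one.
The lower hull of sorted points takes linear time~\cite{andrew79}, as do
the partial sums above.
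\end{proof}

\section{Equal-work jobs on several processors} \label{multi-section}

Suppose that $m$ processors share an energy supply and that every job
has work $w$.
As in~\cite{bunde06}, each job occupies one interval on one processor.
A metric is {\em symmetric} if it depends only on the multiset of
completion times.
Makespan and total flow are both symmetric.

\begin{theorem}
Every schedule can be replaced by one that runs $J_i$ on processor
$(i\bmod m)+1$, has the same multiset of completion times, and uses no
more energy.
In particular, cyclic order is optimal for every symmetric metric.
\end{theorem}

\begin{proof}
Sort the start times as $S_1\le\cdots\le S_n$ and, separately, the
completion times as $C_1\le\cdots\le C_n$.
We run $J_i$ at constant speed during $[S_i,C_i)$ on processor
$(i\bmod m)+1$.

These intervals can be reached from the original ones by repeatedly
exchanging the right endpoints of two strictly nested intervals.
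An exchange replaces two lengths by two that lie strictly between them
and have the same sum.
Thus, lengths stay positive, and the process ends because the sum of
their squares drops and there are finitely many pairings.
The function $p\mapsto pP(w/p)$ is convex, so the energy does not
increase.

It remains to check that the schedule is valid.
One of the first $i$ jobs to start in the original schedule has index at
least $i$, so $S_i\ge r_i$.
Exchanges do not alter the number of intervals containing a given time,
so this number is still at most $m$.
If $C_i>S_{i+m}$, then the $m+1$ intervals numbered $i,\ldots,i+m$ would
all contain $S_{i+m}$.
Hence $C_i\le S_{i+m}$, and jobs on the same processor do not overlap.
\end{proof}

\section{Future work} \label{future-section}

Our proof of Theorem~\ref{flow-theorem} is tailored to cubic power.
It would be interesting to know for which rational exponents
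$\alpha>1$ the same theorem holds with $P(\speed)=\speed^\alpha$.
Even for cubic power, we have treated just one budget.
Each rational budget between $E(1)$ and $E(0)$ gives a sextic as in
Lemma~\ref{sextic-lemma}, and one could try to determine which of these
budgets, if any, have radical solutions.

\begin{thebibliography}{99}

\bibitem{albers14}
S.~Albers, F.~M\"uller, and S.~Schmelzer.
Speed scaling on parallel processors.
{\em Algorithmica}, 68:404--425, 2014.

\bibitem{andrew79}
A.~M. Andrew.
Another efficient algorithm for convex hulls in two dimensions.
{\em Information Processing Letters}, 9:216--219, 1979.

\bibitem{antoniadis25}
A.~Antoniadis, D.~Graafsma, R.~Hoeksma, and M.~Vlasiou.
Refining the complexity landscape of speed scaling: Hardness and
algorithms.
arXiv:2512.17663, 2025.

\bibitem{bajaj88}
C.~Bajaj.
The algebraic degree of geometric optimization problems.
{\em Discrete \& Computational Geometry}, 3:177--191, 1988.

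\bibitem{bunde06}
D.~P. Bunde.
Power-aware scheduling for makespan and flow.
In {\em Proc.\ 18th SPAA}, pages 190--196, 2006.
Our comments refer to arXiv:cs/0605126; we have not checked the
conference or journal text.

\bibitem{milne22}
J.~S. Milne.
{\em Fields and Galois Theory}, version 5.10, 2022.

\bibitem{pruhs08}
K.~Pruhs, P.~Uthaisombut, and G.~Woeginger.
Getting the best response for your erg.
{\em ACM Transactions on Algorithms}, 4(3), 2008.

\bibitem{simons83}
B.~Simons.
Multiprocessor scheduling of unit-time jobs with arbitrary release times
and deadlines.
{\em SIAM Journal on Computing}, 12:294--299, 1983.

\bibitem{uysal02}
E.~Uysal-Biyikoglu, B.~Prabhakar, and A.~El~Gamal.
Energy-efficient packet transmission over a wireless link.
{\em IEEE/ACM Transactions on Networking}, 10:487--499, 2002.

\bibitem{vaze19}
R.~Vaze and J.~Nair.
Multiple server SRPT with speed scaling is competitive.
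arXiv:1907.09049, 2019.

\bibitem{zafer09}
M.~A. Zafer and E.~Modiano.
A calculus approach to energy-efficient data transmission with
quality-of-service constraints.
{\em IEEE/ACM Transactions on Networking}, 17:898--911, 2009.

\end{thebibliography}

\end{document}
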